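\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{A Dichotomy for Weighted Constrained Correlation Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Weighted Constrained Correlation Clustering, each pair among $n$ nodes prefers to be either together or apart, and going against this preference costs the weight of the pair. Some pairs are also forced to be together or apart. For arbitrary weights the problem contains Multicut, and the best known polynomial-time approximation is $O(\log n)$. Constant factors have been found one family of weights at a time, mostly without hard constraints.

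We show that a single parameter decides which weights are easy. It is a weighted analogue $\nu(w)$ of the induced matching number. For \emph{every} weight function $w$, the integrality gap of the standard LP is $\Theta(\log \nu(w))$ in the worst case over preferences, constraints and node weights. If $\nu(w)$ is bounded by any constant, there is a polynomial-time $(4+\eps)$-approximation, so the factor does not depend on the bound. Conversely, the weights $w$ can express every Multicut instance with $\nu(w)$ edges. For hereditary classes of unweighted graphs this gives a complete classification under the Unique Games Conjecture: the problem is in P, or its approximation threshold lies between $2$ and $4$, or it has no constant-factor approximation.

The parameter is at most the rank of the weight matrix, and it is bounded for any fixed power of a metric. In particular, we answer a question of Fischer, Kipouridis, Klausen and Thorup [STACS '25] on cost functions of node weights. We also settle their question on pivot orders: the best \textsc{PIVOT} clustering is NP-hard to approximate within $3-\eps$, which is tight.
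\end{abstract}

\section{Introduction}
Correlation Clustering groups objects using only pairwise advice. The input is a graph $G=(V,E)$. An edge advises putting its endpoints in one cluster, and a non-edge advises separating them. We look for a partition of $V$, into any number of clusters, that overrules as little advice as possible.

Two features are often needed on top of this model. First, advice varies in reliability and may be missing. This is expressed by a weight $w_{uv}\ge0$, paid when the advice on $uv$ is overruled. Second, some facts are known for certain. These are expressed by hard constraints: \emph{friendly} pairs must share a cluster, and \emph{hostile} pairs must not.

With unit weights, the problem has a small constant-factor approximation, whatever the constraints. With arbitrary weights it is as hard as Multicut. This paper locates the boundary between the two behaviors.

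\subsection{Previous Results}
Bansal, Blum and Chawla~\cite{BBC} introduced the problem and gave the first constant-factor approximation for unit weights. Rounding the standard LP brought the factor to $4$~\cite{CGW}, $2.5$~\cite{ACN} and $2.06$~\cite{CMSY}. The stronger cluster LP led to $1.485+\eps$~\cite{clusterLP} and $1.387$~\cite{GS}, and a recent preprint of Azizeddin and Kipouridis goes just below $4/3$~\cite{AK}.

\paragraph{Weighted Correlation Clustering.}
For arbitrary weights, the problem is equivalent to Multicut and has an $O(\log n)$-approximation~\cite{CGW,DEFI}. No constant factor is possible under the Unique Games Conjecture (UGC)~\cite{CKKRS}.\footnote{A proof of the UGC appears in a recent preprint~\cite{UG}. We state the assumption wherever it is used, and our hardness statements also assume $\mathrm P\ne\mathrm{NP}$.}
Constant factors are known for several special families. These include complete multipartite graphs~\cite{CMSY}, pseudometric weights~\cite{CG,FLL}, and weights in a fixed interval $[\gamma,1]$, for which the factor is $3+2\ln(1/\gamma)$~\cite{JKMM}. Each family has its own analysis.

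Fischer, Kipouridis, Klausen and Thorup~\cite{FKKT} added Node-Weighted Correlation Clustering to this list. There $w_{uv}=\omega_u\omega_v$ for positive node weights $\omega$, and they obtain a $3$-approximation. They ask whether similar results hold for other cost functions, such as $\omega_u+\omega_v$.

\paragraph{Constrained Correlation Clustering.}
For unit weights and hard constraints, van Zuylen and Williamson~\cite{vZW} gave a $3$-approximation. Fischer et al.~\cite{FKKT} obtained a factor $16$ in time $\widetilde O(n^3)$, which Veldt~\cite{Veldt} improved to $3+\eps$. Factors below $2$ are ruled out under the UGC~\cite{Adriaens,AKV,CXhard}, and Cao and Xu~\cite{CX} recently matched this threshold.

The structural result closest in spirit to ours is due to Chekuri and Madan~\cite{CM}. They give a $2$-approximation for Multicut in time $n^{O(t)}$ when the \emph{demand} graph has no induced matching of size $t$. Thus they restrict the hostile pairs and allow any weights. We restrict the weights and allow any hostile and friendly pairs.

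\paragraph{PIVOT.}
A \textsc{PIVOT} algorithm repeatedly chooses an unclustered node and clusters it with all of its unclustered neighbors. For unit weights and no constraints, random choices give a $3$-approximation~\cite{ACN}. Fischer et al.~\cite{FKKT} achieve the same factor deterministically, and show that on some graphs no order does better. They ask whether one can get closer to the \emph{best pivot order}, or even find it.

\subsection{Our Contribution}
There is a simple reason for weights to be hard. Suppose that the pairs of positive weight contain a large induced matching. Friendly pairs can glue the endpoints of the matching into any graph, and hostile pairs then state a Multicut instance on that graph. The same works if the matching is only nearly induced, or becomes nearly induced once node weights are applied.

\begin{definition}[Dominant Matching]
Disjoint pairs $a_1b_1,\dots,a_tb_t$ form a \emph{dominant matching} for $w$ if there are scale factors $\sigma_u>0$ on their $2t$ nodes such that
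\[
\sigma_{a_i}\sigma_{b_i}w_{a_ib_i}\ge1\quad\text{for all }i,
\qquad\text{and}\qquad
\sum_{uv}\sigma_u\sigma_vw_{uv}<1,
\]
where the sum is over all other pairs among these nodes. We write $\nu(w)$ for the maximum size of a dominant matching.
\end{definition}

\emph{Applying node weights} $\omega>0$ means replacing $w_{uv}$ by $\omega_u\omega_vw_{uv}$. This does not change $\nu(w)$. Our main result is that dominant matchings are the only obstacle to a constant-factor approximation. First, they determine the quality of the standard LP for each individual weight function.

\begin{theorem}[Integrality Gap]\label{thm:lp}
Let $\nu=\max\{2,\nu(w)\}$. There is a randomized polynomial-time algorithm that rounds the standard LP to a valid clustering with an expected loss of $O(\log\nu)$. Conversely, for every $w$ with $\nu(w)$ larger than an absolute constant, there are node weights, preferences and constraints for which the integrality gap is $\Omega(\log\nu)$.
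\end{theorem}

Second, a stronger relaxation moves the dependence on $\nu$ out of the approximation factor and into the running time.

\begin{theorem}[A Universal Constant]\label{thm:four}
There is a randomized algorithm that, given an instance, an integer $\nu\ge\max\{2,\nu(w)\}$ and $\eps\in(0,1)$, computes a valid clustering of expected cost at most $(4+\eps)\OPT$. Its expected running time is $n^{\poly(\nu/\eps)}$ times a polynomial in the input size.
\end{theorem}

\begin{theorem}[Hardness]\label{thm:hard}
Let $\mathcal W$ be a family of weight functions that is closed under applying node weights. Suppose that for each $t$ we can produce, in time $\poly(t)$, a member of $\mathcal W$ together with a dominant matching of size $t$ and its scale factors. Then a $\beta$-approximation for weights in $\mathcal W$ gives a $2\beta$-approximation for Multicut. In particular, under the UGC no constant $\beta$ is achievable in polynomial time.
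\end{theorem}

The assumption that the matchings can be produced is unnecessary for unweighted graphs. Let $\mathcal G$ be a hereditary class of graphs, that is, one closed under induced subgraphs. Let $\mathrm{CCC}(\mathcal G)$ be the problem in which $w_{uv}=\omega_u\omega_v$ on the edges of some graph in $\mathcal G$, and $w_{uv}=0$ elsewhere. This is Node-Weighted Correlation Clustering with hard constraints and missing advice.

\begin{theorem}[Classification]\label{thm:class}
Let $\mathcal G$ be a hereditary class of graphs, and assume the UGC.
\begin{enumerate}
\item If the graphs in $\mathcal G$ have a bounded number of edges, then $\mathrm{CCC}(\mathcal G)$ is solvable in polynomial time.
\item Suppose that $\mathcal G$ contains all matchings, or all cliques with a pendant node attached to each node, or all half graphs, or all half graphs with one side turned into a clique. Then $\mathrm{CCC}(\mathcal G)$ has no constant-factor approximation.
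\item In every other case and for every $\eps>0$, $\mathrm{CCC}(\mathcal G)$ has a randomized $(4+\eps)$-approximation, and is NP-hard to approximate within $2-\eps$.
\end{enumerate}
\end{theorem}

The parameter is easy to bound.

\begin{proposition}[Easy Weights]\label{prop:easy}\leavevmode
\begin{enumerate}
\item If $w$ agrees off the diagonal with a real matrix of rank $k$, then $\nu(w)\le k$.
\item If $w_{uv}\le K(w_{uz}+w_{zv})$ for all distinct $u,v,z$, then $\nu(w)<1+\sqrt{2K}$.
\item If $w/K\le w'\le w$ entrywise, where $K\ge1$, then $\nu(w')<\sqrt K\,(\nu(w)+1)$.
\end{enumerate}
\end{proposition}

Hence the classical factor $O(\log n)$ can be replaced by $O(\log k)$, where $k\ge2$ bounds the rank of the weight matrix. All the special families listed above have a $(4+\eps)$-approximation under arbitrary hard constraints and node weights. So do the costs $\omega_u+\omega_v$, any fixed nonnegative symmetric polynomial in a fixed number of attributes of $u$ and $v$, and any fixed power of a metric. This answers the question of Fischer et al.\ on cost functions.

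Finally, we answer their question on pivot orders.

\begin{theorem}[Best \textsc{PIVOT} Order]\label{thm:pivot}
For unit weights, no constraints and any $\eps>0$, it is NP-hard to approximate the minimum cost of a \textsc{PIVOT} clustering within a factor $3-\eps$.
\end{theorem}

Thus the deterministic $3$-approximation of~\cite{FKKT} is optimal for this benchmark as well.

Our theorems do not improve the factor $O(\log n)$ for worst-case weights. The constant $4$ is meant to cover all easy families at once, and for particular families, such as unit weights, smaller constants are known.

\subsection{Overview of Our Techniques}
Both algorithms use the parameter through one observation. If we draw $\nu+1$ pairs independently from any distribution, they do not form a dominant matching. So two independent pairs must interact noticeably on average (Lemma~\ref{lem:sample}).

\paragraph{Rounding the LP.}
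We use the random partition of Calinescu, Karloff and Rabani~\cite{CKR}, with centers drawn according to their share of the LP value. (Adriaens~\cite{Adriaens} analyzed this type of partition for unit weights.) As in the analysis of Fakcharoenphol, Rao and Talwar~\cite{FRT}, the loss on an edge is the logarithm of the local growth of the measure of balls. Our new step is a tail bound on this growth. If it is large around many short edges, we can sample short edges at intermediate distances from each other. The LP pays for a pair at intermediate distance whatever its preference is. So there is little weight between the sampled edges, and they form a dominant matching.

\paragraph{A universal constant.}
We cover the nodes by \emph{fractional} clusters and round the cover by repeated thresholding. This follows Kleinberg and Tardos~\cite{KT} and the cluster LP~\cite{clusterLP}. Nodes with value close to $1$ form a cluster. Nodes with intermediate values may be hostile to each other, so we group them according to a fallback clustering $\A$ given by the first algorithm. The resulting cost is convex, except for a quadratic term on the edges cut by $\A$.

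The main work is to linearize this term near each optimal cluster $C$ by guessing a constant number of pivots. Edges that are light compared with the degrees of their endpoints behave like the edges of a dense graph. For them we use exhaustive sampling and low-rank approximation in the manner of~\cite{AKK,FK}. The heavy edges have no such structure. However, since they contain no large dominant matching, a few pivots reveal a set that touches almost all of them and lies almost entirely inside $C$. For an edge with an endpoint in $C$, the bound $y_uy_v\ge y_u+y_v-1$ is tight at the indicator vector of $C$.

\paragraph{Lower bounds.}
The hardness results use the gluing described above, and Ramsey's theorem gives the four families in Theorem~\ref{thm:class}. For Theorem~\ref{thm:pivot} we start from the bad graph of~\cite{FKKT} and add one good pivot, which is safe to use only after a formula has been satisfied.

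\subsection{Open Problems}
\begin{enumerate}
\item Is the approximation threshold at most $2$ whenever $\nu$ is bounded?
\item Is a constant factor independent of $\nu$ achievable in time $f(\nu)\cdot\poly(n)$?
\item Which weights are easy \emph{without} hard constraints? Our algorithms apply there, but our lower bounds do not. For example, planar graphs have large induced matchings and yet admit a constant factor~\cite{DEFI}.
\end{enumerate}

\section{Preliminaries}
We write $uv$ for an unordered pair of distinct nodes, $n=|V|$, and $(a)_+=\max\{a,0\}$. For a function $D$ on nodes, $D(S)=\sum_{u\in S}D(u)$. The indicator vector of $S$ is $\mathbf 1_S$. All weights, including node weights, are rationals given in binary.

\begin{definition}[Weighted Constrained Correlation Clustering]
The input is a graph $G=(V,E)$, weights $w:\binom V2\to\mathbb Q_{\ge0}$, and arbitrary sets $F,H\subseteq\binom V2$ of friendly and hostile pairs. A partition $\mathcal C$ of $V$ is \emph{valid} if it separates no friendly pair and every hostile pair. Let $\cost^+(\mathcal C)$ be the weight of the edges between clusters, and $\cost^-(\mathcal C)$ the weight of the non-edges inside clusters. The goal is to find a valid clustering minimizing $\cost^+(\mathcal C)+\cost^-(\mathcal C)$.
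\end{definition}

A valid clustering exists exactly if no component of $(V,F)$ contains a hostile pair, and we assume that this holds. We fix an optimal clustering and write its cost as $\OPT=\OPT^++\OPT^-$.

The \emph{standard LP} ranges over pseudometrics $x$ on $V$ with values in $[0,1]$, where $x_{uv}=0$ on $F$ and $x_{uv}=1$ on $H$. It minimizes $\LP(x)=\LP^+(x)+\LP^-(x)$, where
\[
\LP^+(x)=\sum_{uv\in E}w_{uv}x_{uv},\qquad \LP^-(x)=\sum_{uv\notin E}w_{uv}(1-x_{uv}).
\]

From here through Section~\ref{sec:four}, $\nu$ is an integer with $\nu\ge\max\{2,\nu(w)\}$. A \emph{scaled pair} is a pair $ab$ with factors $\sigma_a,\sigma_b>0$ such that $\sigma_a\sigma_bw_{ab}\ge1$. The \emph{conflict} of two scaled pairs $(ab,\sigma)$ and $(a'b',\sigma')$ is $1$ if they share a node. Otherwise it is
\[
\min\Big\{1,\ \sum_{u\in\{a,b\}}\sum_{v\in\{a',b'\}}\sigma_u\sigma'_vw_{uv}\Big\}.
\]

\begin{lemma}[Sampling]\label{lem:sample}
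Two independent samples from any distribution on scaled pairs have expected conflict at least $1/\nu^2$.
\end{lemma}
\begin{proof}
Draw $\nu+1$ independent samples. If their pairwise conflicts summed to less than $1$, they would form a dominant matching of size $\nu+1$. So the sum is always at least $1$. It has $\binom{\nu+1}2\le\nu^2$ terms, all with the same expectation.
\end{proof}

\section{Rounding the Standard LP}\label{sec:lp}
Fix a feasible solution $x$. Let $\delta=1/20$ and $B(u,\rho)=\{v:x_{uv}\le\rho\}$. Define
\[
L=\sum_{uv:\,x_{uv}\le1/2}w_{uv}x_{uv},
\]
where the sum includes both edges and non-edges. Since $x_{uv}\le1-x_{uv}$ for these pairs, $L\le\LP(x)$.

If $L>0$, define a symmetric probability distribution on ordered pairs by $P(u,v)=w_{uv}x_{uv}/(2L)$ if $u\ne v$ and $x_{uv}\le1/2$, and $P(u,v)=0$ otherwise. Let $\mu(u)=\sum_vP(u,v)$ be its marginal. If $L=0$, let $\mu=0$. Put
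\[
s(u)=\mu(B(u,3\delta)),\qquad S(u)=\mu(B(u,4\delta)).
\]
An edge $uv\in E$ is \emph{short} if $x_{uv}\le\delta$. The ratio $S/s$ controls the loss of Algorithm~\ref{alg:round} on short edges. We first show that it is rarely large.

\begin{algorithm}[t]
\caption{\textsc{Round}$(x)$}\label{alg:round}
\begin{enumerate}
\item Order the nodes with $\mu>0$ by sampling without replacement, with probabilities proportional to $\mu$. Append the remaining nodes in any order.
\item Choose $\rho$ uniformly from $[3\delta,4\delta]$.
\item For each node $z$ in this order, clustered or not, make a cluster of the unclustered nodes in $B(z,\rho)$, if there are any.
\end{enumerate}
\end{algorithm}

\begin{lemma}[Growth]\label{lem:growth}
Suppose that $L>0$. For every $M\ge1$,
\[
\Pr_{(a,b)\sim P}\big[ab\text{ is a short edge and }S(a)\ge M s(a)\big]\le\big(160\nu^2/M\big)^{1/3}.
\]
\end{lemma}
\begin{proof}
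Write the probability as $2\eta$, and assume that $\eta>0$. We scale most pairs in this event, sample two of them near a common center, and bound their conflict.

\emph{Scaling.} The short ordered pairs with $P(a,b)<\eta\,\mu(a)\mu(b)/s(a)$ have total probability at most
\[
\eta\sum_{a:\,\mu(a)>0}\mu(a)\frac{\mu(B(a,\delta))}{s(a)}\le\eta .
\]
Remove them from the event, and let $W$ be the set of remaining ordered pairs in the support of $P$. Then $P(W)\ge\eta$. For $(a,b)\in W$ and $u\in\{a,b\}$ set
\[
\sigma_u=\frac1{\mu(u)}\sqrt{\frac{\delta\,s(a)}{2L\eta}}.
\]
Since $x_{ab}\le\delta$, we have $\sigma_a\sigma_bw_{ab}\ge s(a)P(a,b)/(\eta\mu(a)\mu(b))\ge1$. So this is a scaled pair.

\emph{Sampling.} Draw $(a,b)$ from $P$ conditioned on $W$, and then draw $z$ from $\mu$ conditioned on $B(a,4\delta)$. The joint distribution $J$ satisfies
\[
J(a,b,z)\le\frac{P(a,b)\,\mu(z)}{\eta\,S(a)}.
\]
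Let $Z$ be the set of nodes whose marginal satisfies $J(z)\ge\mu(z)/2>0$. Then $J(Z)\ge1/2$.

Now draw $z$ from $J$ conditioned on $Z$, and draw $(a,b)$ and $(a',b')$ independently from $J$ conditioned on $z$. Lemma~\ref{lem:sample} applies for each $z$, so the expected conflict of these pairs is at least $1/\nu^2$. We always have $x_{aa'}\le8\delta$. The probability of obtaining two given pairs is
\begin{align}
\sum_{z\in Z}\frac{J(a,b,z)J(a',b',z)}{J(Z)J(z)}
&\le\frac{4P(a,b)P(a',b')}{\eta^2S(a)S(a')}\,\mu\big(B(a,4\delta)\cap B(a',4\delta)\big)\notag\\
&\le\frac{4P(a,b)P(a',b')}{\eta^2\max\{S(a),S(a')\}}.\label{eq:two}
\end{align}

\emph{Case 1: $x_{aa'}\le3\delta$.} By~\eqref{eq:two}, this case has probability at most
\[
\frac4{\eta^2}\sum_{(a,b)\in W}P(a,b)\frac{s(a)}{S(a)}\le\frac4{\eta^2M}.
\]
The same quantity bounds its contribution to the expected conflict.

\emph{Case 2: $x_{aa'}>3\delta$.} For $u\in\{a,b\}$ and $v\in\{a',b'\}$ we have $\delta<x_{uv}\le10\delta=1/2$. So the two pairs are disjoint, and $\delta w_{uv}/(2L)\le P(u,v)$. Therefore
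\[
\sigma_u\sigma'_vw_{uv}\le\frac{\sqrt{s(a)s(a')}}{\eta}\cdot\frac{P(u,v)}{\mu(u)\mu(v)}
\le\frac{\max\{S(a),S(a')\}}{\eta M}\cdot\frac{P(u,v)}{\mu(u)\mu(v)}.
\]
Multiply by~\eqref{eq:two} and sum over both pairs. Summing over the partners of $u$ and $v$ gives a factor of at most $\mu(u)\mu(v)$. Hence each of the four choices of $u$ and $v$ contributes at most $\frac4{\eta^3M}\sum_{u,v}P(u,v)=\frac4{\eta^3M}$.

Altogether $1/\nu^2\le20/(\eta^3M)$, which is the claimed bound on $2\eta$.
\end{proof}

The next lemma proves the first part of Theorem~\ref{thm:lp}. We keep the two kinds of cost apart for later use.

\begin{lemma}[Correctness of \textsc{Round}]\label{lem:round}
Let $\alpha=180+40\ln(160\nu^2)$. Algorithm~\ref{alg:round} returns a valid clustering $\A$ with $\cost^-(\A)\le2\,\LP^-(x)$ and $\Ex[\cost^+(\A)]\le\alpha\,\LP(x)$.
\end{lemma}
\begin{proof}
Nodes at distance $0$ are never separated, and every cluster has diameter at most $8\delta<1/2$. This gives validity and the bound on $\cost^-$. The edges that are not short weigh at most $20\,\LP^+(x)$ in total.

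Consider a short edge $ab$ with $w_{ab}x_{ab}>0$. Then $L,\mu(a),\mu(b)>0$. If the edge is cut, the first center $z$ whose ball contains an endpoint contains only one endpoint. Suppose that it is $a$. Then $x_{za}\le\rho<x_{zb}$, which for fixed $z$ has probability at most $x_{ab}/\delta$. Moreover, $z$ is the first node of $B(a,\rho)$ in the order. Given such a $\rho$, this has probability
\[
\frac{\mu(z)}{\mu(B(a,\rho))}\le\frac{\mu(z)}{\mu(B(a,\max\{3\delta,x_{za}\}))}.
\]
Sum the right-hand side over $z\in B(a,4\delta)$ in order of distance from $a$. The nodes in $B(a,3\delta)$ contribute $1$, and the others contribute at most $\int_{s(a)}^{S(a)}dt/t=\ln(S(a)/s(a))$.

Adding the symmetric term for $b$, the expected weight of the short edges that are cut is at most
\[
\frac{2L}\delta\ \Ex_{(a,b)\sim P}\Big[\mathbf 1[ab\text{ is a short edge}]\Big(1+\ln\frac{S(a)}{s(a)}\Big)\Big].
\]
By Lemma~\ref{lem:growth}, the expectation is at most
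\[
1+\int_0^\infty\min\{1,(160\nu^2e^{-t})^{1/3}\}\,dt=4+\ln(160\nu^2).
\]
The claim follows from $L\le\LP(x)$.
\end{proof}

\section{A $(4+\eps)$-Approximation for Bounded $\nu$}\label{sec:four}
Fix a valid clustering $\A$, which serves as the fallback. Among the edges of positive weight, let $E_0$ be those inside clusters of $\A$, and let $E_1$ be those between clusters of $\A$.

\subsection{Rounding Fractional Clusters}
A \emph{fractional cluster} is a vector $y\in[0,1]^V$ with $y_u=y_v$ for $uv\in F$ and $y_u+y_v\le1$ for $uv\in H$. Its \emph{charge} is
\[
f(y)=2\sum_{uv\in E_0}w_{uv}|y_u-y_v|+2\sum_{uv\in E_1}w_{uv}(y_u+y_v-2y_uy_v)+\sum_{uv\notin E}w_{uv}(y_u+y_v-1)_+ .
\]
The indicator vectors of the optimal clusters are fractional clusters. Every cut edge leaves two clusters, so
\begin{equation}\label{eq:optcharge}
\sum_{C\text{ optimal cluster}}f(\mathbf 1_C)=4\,\OPT^++\OPT^-.
\end{equation}
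A \emph{cover} is a list of fractional clusters $y^j$ with coefficients $z_j\ge0$ such that $\sum_jz_j\le n$, and $\sum_jz_jy^j_u\ge1$ for every node $u$.

\begin{algorithm}[t]
\caption{\textsc{Cluster}$(\A,(z_j,y^j)_j)$}\label{alg:cluster}
Repeat until all nodes are clustered:
\begin{enumerate}
\item Choose $j$ with probability proportional to $z_j$, and choose $\phi$ uniformly from $(0,1/2)$.
\item Make one cluster, the \emph{core}, of the unclustered nodes with $y^j_u>1-\phi$.
\item Split the unclustered nodes with $\phi<y^j_u\le1-\phi$ according to $\A$, and make each part a cluster.
\end{enumerate}
\end{algorithm}

\begin{lemma}[Correctness of \textsc{Cluster}]\label{lem:cluster}
Given a cover, Algorithm~\ref{alg:cluster} returns, in expected polynomial time, a valid clustering of expected cost at most $\sum_jz_jf(y^j)+\cost^-(\A)$.
\end{lemma}
\begin{proof}
Friendly nodes are always treated alike. A core contains no hostile pair, as its values exceed $1/2$. Every other cluster is a subset of a cluster of $\A$. Hence the output is valid.

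Let $Z=\sum_jz_j$. Given $j$, a round clusters an unclustered node $u$ with probability $\min\{2y^j_u,1\}\ge y^j_u$. So each round clusters $u$ with probability at least $1/Z\ge1/n$, which bounds the running time.

The fate of a pair $uv$ is decided in the first round that clusters $u$ or $v$. Consider a round in which both are still unclustered, and let $p_j$ be the probability, given $j$, that it decides $uv$ against its preference. The round decides $uv$ with probability at least $1/Z$. So the preference is eventually violated with probability at most $\sum_jz_jp_j$. To bound $p_j$, name the nodes so that $a=y^j_u\ge b=y^j_v$.

\emph{Case 1: $uv\in E_0$.} The edge is cut only if $\phi$ or $1-\phi$ lies in $[b,a)$. Thus $p_j\le2(a-b)$.

\emph{Case 2: $uv\in E_1$.} The edge is cut if $u$ is clustered and $v$ is not in the core. Thus $p_j=\min\{2a,1\}-(2b-1)_+$. This is at most $2(a+b-2ab)$, as is seen from the three identities
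\[
a+b-2ab\;=\;a+b(1-2a)\;=\;\tfrac12+2(a-\tfrac12)(\tfrac12-b)\;=\;(1-b)+(1-a)(2b-1).
\]
Use the first if $a\le1/2$, the second if $b\le1/2\le a$, and the third if $b\ge1/2$.

\emph{Case 3: $uv\notin E$.} The non-edges inside clusters of $\A$ cost at most $\cost^-(\A)$ in total. Any other non-edge is violated only if both nodes are in the core. Thus $p_j=(2b-1)_+\le(a+b-1)_+$.

Summing over all pairs proves the lemma.
\end{proof}

\subsection{Linearizing the Charge}
Write $f=f_0-4Q$, where
\[
Q(y)=\sum_{uv\in E_1}w_{uv}y_uy_v .
\]
The function $f_0$ is a sum of explicit convex piecewise linear terms. It remains to replace $Q$ by affine lower bounds.

Let $D(u)$ be the weight of the edges of $E_1$ incident to $u$. For $C\subseteq V$ define
\[
\Gamma(C)=D(C)+(\text{weight of the edges leaving }C)+(\text{weight of the non-edges inside }C).
\]

\begin{lemma}[Linearization]\label{lem:list}
For $\theta\in(0,1/3)$ we can compute a list of $n^{\poly(\nu/\theta)}$ polytopes $K_j$ of fractional clusters and affine functions $q_j$, in time polynomial in this bound and the input size, such that:
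\begin{enumerate}
\item $q_j(y)\le Q(y)$ for all $j$ and all $y\in K_j$;
\item for every cluster $C$ of a valid clustering, some $j$ satisfies $\mathbf 1_C\in K_j$ and $q_j(\mathbf 1_C)\ge Q(\mathbf 1_C)-8\theta\,\Gamma(C)$.
\end{enumerate}
\end{lemma}

We use the parameters
\[
\tau=\frac1{16\nu^2},\qquad M=\frac1{\theta^3\tau^2},\qquad r=\Big\lceil\frac M\theta\ln\frac1\theta\Big\rceil .
\]
A \emph{pivot set} is a set of one of the two forms
\[
\{p\}\cup\{u:up\in E,\ w_{up}\ge\lambda D(u)\},\qquad\{u:up\in E_1,\ w_{up}\ge\lambda D(u)\},
\]
for a node $p$ and a threshold $\lambda>0$. There are $O(n^2)$ distinct pivot sets.

For the next two lemmas, fix $C$ with $D(C)>0$ and write $\Gamma=\Gamma(C)$. An edge $uv\in E_1$ is \emph{light} if $w_{uv}\le MD(u)D(v)/\Gamma$, and \emph{heavy} otherwise. We start with the heavy edges, which is where the bound on $\nu(w)$ enters.

\begin{lemma}[Heavy Edges]\label{lem:heavy}
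There is a union $T$ of at most $r$ pivot sets such that $D(T\setminus C)\le\theta\Gamma$, and the heavy edges inside $C$ with no endpoint in $T$ weigh at most $\theta\Gamma$.
\end{lemma}
\begin{proof}
We build $T$ greedily, starting from $T=\emptyset$. Let $W$ be the set of heavy edges inside $C$ with no endpoint in $T$, and suppose that its weight is $h>\theta\Gamma$.

Draw an edge from $W$ with probability proportional to its weight, and orient it uniformly at random as $(a,b)$. Then $\Pr[a=u]\le D(u)/(2h)$ for every $u$. Since the edge is heavy, the factors $\sigma_u=\sqrt{\Gamma/M}/D(u)$ make it a scaled pair. Let $(a',b')$ be an independent copy.

Put $\kappa(u,u)=1$, and $\kappa(u,v)=\min\{1,\sigma_u\sigma_vw_{uv}\}$ for $u\ne v$. The conflict of the two pairs is at most the sum of $\kappa(u,v)$ over $u\in\{a,b\}$ and $v\in\{a',b'\}$. These four terms have the same distribution, so Lemma~\ref{lem:sample} gives
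\[
\Ex[\kappa(a,a')]\ge\frac1{4\nu^2}=4\tau .
\]
The non-edges inside $C$ weigh at most $\Gamma$. So the outcomes in which $aa'$ is a non-edge contribute at most
\[
\frac1{4h^2}\cdot\frac\Gamma M\cdot2\Gamma\le\frac1{2\theta^2M}\le\tau
\]
to this expectation. The outcomes with $\kappa(a,a')<\tau$ also contribute at most $\tau$. For $p\in C$ with $D(p)>0$, define the pivot set
\[
T_p=\{p\}\cup\{u:up\in E,\ w_{up}\ge\tau MD(u)D(p)/\Gamma\}.
\]
In all remaining outcomes $a\in T_{a'}$, and thus $\Pr[a\in T_{a'}]\ge2\tau$.

Let $g_p$ be the weight of the edges in $W$ with an endpoint in $T_p$, and let $\ell_p=D(T_p\setminus C)$. We have just shown that $\Ex[g_{a'}]\ge2\tau h\ge2\tau\theta\Gamma$. To bound $\ell_p$, let $o(p)$ be the weight of the edges from $p$ to $V\setminus C$. By the definition of $T_p$, we have $\ell_p\le\Gamma\,o(p)/(\tau MD(p))$. Since $\sum_{p\in C}o(p)\le\Gamma$,
\[
\Ex[\ell_{a'}]\le\frac{\Gamma^2}{2h\tau M}\le\frac{\Gamma}{\theta\tau M}=\tau\theta^2\Gamma .
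\]
Hence some $p$ satisfies $g_p-\ell_p/\theta\ge\tau\theta\Gamma$. We add $T_p$ to $T$ and repeat.

Each step lowers $h$ by $g_p\ge\tau\theta\Gamma$, and initially $h\le\Gamma$. So there are at most $1/(\tau\theta)\le r$ steps. Each step has $\ell_p\le\theta g_p$, so at the end $D(T\setminus C)\le\theta\Gamma$.
\end{proof}

\begin{lemma}[Light Edges]\label{lem:light}
There is a union $U$ of at most $r$ pivot sets such that $D(U)\le r\Gamma/\theta$, and the light edges inside $C$ with an endpoint outside $U$ weigh at most $3\theta\Gamma$.
\end{lemma}
\begin{proof}
For $p\in C$ with $D(p)>0$, let $U_p=\{u:up\in E_1,\ w_{up}\ge\theta D(u)D(p)/\Gamma\}$. Summing the defining inequality over $U_p$ gives $D(U_p)\le\Gamma/\theta$.

Call $u\in C$ \emph{rich} if its light edges inside $C$ weigh more than $2\theta D(u)$. Consider these edges $up$ for a rich node $u$. Those with $u\notin U_p$ weigh at most $\theta D(u)D(C)/\Gamma\le\theta D(u)$. So the others weigh at least $\theta D(u)$, and each of them weighs at most $MD(u)D(p)/\Gamma$. It follows that $D(\{p\in C:u\in U_p\})\ge\theta\Gamma/M$.

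Draw $r$ independent pivots from $C$ with probabilities proportional to $D$, and let $U$ be the union of their sets $U_p$. A rich node is missed with probability at most $(1-\theta/M)^r\le\theta$. So for some choice of pivots, the missed rich nodes have total $D$-value at most $\theta\Gamma$. The light edges inside $C$ at nodes that are not rich weigh at most $2\theta\Gamma$.
\end{proof}

We are now ready to construct the list.

\begin{proof}[Proof of Lemma~\ref{lem:list}]
We enumerate all triples $(T,U,\lambda)$, where $T$ and $U$ are unions of at most $r$ pivot sets, and $\lambda$ is either $0$ or a ratio $w_{uv}/(D(u)D(v))$ with $uv\in E_1$. There are $n^{O(r)}$ triples.

For a given triple, let $X$ be the set of edges of $E_1$ with an endpoint in $T$. Let $Y$ be the set of edges $uv\in E_1\setminus X$ with $u,v\in U$ and $w_{uv}\le\lambda D(u)D(v)$. For all $y\in[0,1]^V$,
\begin{equation}\label{eq:lower}
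Q(y)\ge\sum_{uv\in X}w_{uv}(y_u+y_v-1)+Q_Y(y),\qquad\text{where } Q_Y(y)=\sum_{uv\in Y}w_{uv}y_uy_v .
\end{equation}
If $Y=\emptyset$, the right-hand side is affine, and we list it together with the polytope of all fractional clusters.

Otherwise we divide this polytope into cells on which $Q_Y$ is nearly constant. Define a symmetric matrix $A$ and a vector $\xi=\xi(y)$, both indexed by $U$, by
\[
A_{uv}=\frac{w_{uv}}{\lambda D(U)\sqrt{D(u)D(v)}}\ \text{ for }uv\in Y,\qquad
\xi_u=y_u\sqrt{\frac{D(u)}{D(U)}},
\]
and $A_{uv}=0$ elsewhere. Then $\|A\|_F\le1$, $\|\xi\|_2\le1$, and $Q_Y(y)=\Lambda\,\xi^TA\xi$ with $\Lambda=\lambda D(U)^2/2$.

Let $\eta=\theta^3/(Mr^2)$. At most $1/\eta^2$ eigenvalues $\beta_i$ of $A$ exceed $\eta$ in absolute value. Let $e_i$ be corresponding orthonormal eigenvectors.\footnote{We describe the construction with exact eigenvectors and square roots. Rational approximations with polynomially many bits change the error bounds by a negligible factor.} A \emph{cell} consists of the fractional clusters with $\langle\xi,e_i\rangle\in[c_i,c_i+\eta^3]$ for all $i$, where each $c_i$ belongs to $\{-1,-1+\eta^3,\dots\}\cap[-1,1]$. There are $2^{\poly(1/\eta)}$ cells, and they cover all fractional clusters. On a cell,
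\[
\Big|\xi^TA\xi-\sum_i\beta_ic_i^2\Big|\le\frac{2\eta^3}{\eta^2}+\eta=3\eta .
\]
We list each cell as a polytope $K_j$. Its function $q_j$ is the right-hand side of~\eqref{eq:lower}, with $Q_Y(y)$ replaced by the constant $\Lambda(\sum_i\beta_ic_i^2-3\eta)$. On the cell, this constant lies between $Q_Y(y)-6\eta\Lambda$ and $Q_Y(y)$. This proves the first property.

For the second property, fix $C$. If $D(C)=0$, then $Q(\mathbf 1_C)=0$, and the triple $(\emptyset,\emptyset,0)$ works. Otherwise take $T$ and $U$ from Lemmas~\ref{lem:heavy} and~\ref{lem:light}. Let $\lambda\le M/\Gamma$ be the largest ratio of a light edge, or $0$ if there is none. Choose a polytope $K_j$ of this triple that contains $\mathbf 1_C$. The difference $Q(\mathbf 1_C)-q_j(\mathbf 1_C)$ has four sources:
\begin{itemize}
\item edges of $X$ with both endpoints outside $C$, which weigh at most $D(T\setminus C)\le\theta\Gamma$ (on all other edges of $X$ the linear bound is exact);
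\item heavy edges inside $C$ that are not in $X$, which weigh at most $\theta\Gamma$;
\item light edges inside $C$ that are not in $X\cup Y$, which weigh at most $3\theta\Gamma$;
\item the replacement of $Q_Y$ by a constant, which loses at most $6\eta\Lambda\le3\eta\frac M\Gamma\big(\frac{r\Gamma}\theta\big)^2=3\theta\Gamma$.
\end{itemize}
These add up to at most $8\theta\Gamma$.
\end{proof}

\subsection{The Algorithm}
\begin{proof}[Proof of Theorem~\ref{thm:four}]
First compute a feasible solution $x$ of the standard LP minimizing $\eps\LP^+(x)+\LP^-(x)$. Comparing it with the optimal clustering gives
\[
\LP^-(x)\le\eps\OPT^++\OPT^-,\qquad\LP(x)\le\OPT/\eps .
\]
Let $\A=\textsc{Round}(x)$. By Lemma~\ref{lem:round},
\begin{equation}\label{eq:fallback}
\cost^-(\A)\le2\eps\OPT^++2\OPT^-,\qquad\Ex[\cost^+(\A)]\le\alpha\OPT/\eps .
\end{equation}

Next compute the list of Lemma~\ref{lem:list} with $\theta=\eps^2/(128\alpha)$. Among the covers $(z_j,y^j)_j$ with $y^j\in K_j$ whenever $z_j>0$, find one minimizing
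\[
\sum_jz_j\big(f_0(y^j)-4q_j(y^j)\big).
\]
This is a linear program in the variables $z_j$ and $z_jy^j$, with the usual auxiliary variables for the terms of $f_0$. By the first property of the list, its objective is at least $\sum_jz_jf(y^j)$. Finally, return the output of \textsc{Cluster} on this cover.

To bound the value of the program, assign to each optimal cluster $C$ an index $j$ given by the second property. Let $z_j$ be the number of clusters assigned to $j$, and let $y^j$ be the average of their indicator vectors. This is feasible. By convexity and~\eqref{eq:optcharge}, its value is at most
\[
4\OPT^++\OPT^-+32\theta\sum_C\Gamma(C).
\]
Here $\sum_C\Gamma(C)=2\cost^+(\A)+2\OPT^++\OPT^-$. By~\eqref{eq:fallback}, this has expectation at most $4\alpha\OPT/\eps$. So the last term above has expectation at most $\eps\OPT$.

By Lemma~\ref{lem:cluster} and~\eqref{eq:fallback}, the expected cost of the output is at most
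\[
(4+2\eps)\OPT^++3\OPT^-+\eps\OPT\le(4+3\eps)\OPT .
\]
Replacing $\eps$ by $\eps/3$ finishes the proof.
\end{proof}

\section{Hard and Easy Weights}
\subsection{Reduction from Multicut}
In Multicut we are given a multigraph and pairs of terminals, and must delete as few edges as possible to disconnect every pair. We use two known facts. Under the UGC, it is NP-hard to approximate Multicut within any constant~\cite{CKKRS}. Also, for every large $t$ there is an instance with at most $t$ edges whose optimum is $\Omega(t)$ and whose fractional optimum is $O(t/\log t)$~\cite{GVY}.

\begin{proof}[Proof of Theorem~\ref{thm:hard} and the second part of Theorem~\ref{thm:lp}]
Take a Multicut instance with $t$ edges, no isolated vertices and optimum $c^*\ge1$. Take a dominant matching of size $t$ for $w$; note that a subset of a dominant matching is dominant. Lower its scale factors so that every matching pair has scaled weight exactly $1$. Apply these factors as node weights, and give all other nodes weight $1$.

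Regard $a_i$ and $b_i$ as copies of the two endpoints of the $i$-th edge. Make all copies of the same vertex friendly, and make the copies of each terminal pair hostile. Make every node outside the matching hostile to all other nodes. Let $E$ consist of the $t$ matching pairs.

Valid clusterings correspond to partitions of the multigraph that separate all terminal pairs. If such a partition cuts $c$ edges, the clustering costs at least $c$ and less than $c+1$. Thus $c^*\le\OPT<c^*+1\le2c^*$, and a $\beta$-approximate clustering gives a multicut of size at most $2\beta c^*$. This proves Theorem~\ref{thm:hard}.

Similarly, take a fractional multicut of value $\ell$ and cap its shortest-path distances at $1$. Place the nodes outside the matching at distance $1$ from all others. This is a feasible solution of the standard LP of value less than $\ell+1$. The instance of~\cite{GVY} with at most $\nu(w)$ edges therefore gives an integrality gap of $\Omega(\log\nu(w))$.
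\end{proof}

\subsection{Graph Classes}
For a graph $R$, let $\nu(R)$ be the parameter of its adjacency matrix. An \emph{ordered matching} in $R$ is a sequence of disjoint edges $a_1b_1,\dots,a_tb_t$ such that $a_i$ is adjacent to neither $a_j$ nor $b_j$ for $i<j$. This notion also appears in commutative algebra~\cite{CV}.

\begin{lemma}\label{lem:ordered}
$\nu(R)$ is the maximum size of an ordered matching in $R$. Given an ordered matching, suitable scale factors can be computed in polynomial time.
\end{lemma}
\begin{proof}
Take a dominant matching, with factors lowered so that $\sigma_{a_i}\sigma_{b_i}=1$. Name its nodes so that $\sigma_{a_1}\ge\dots\ge\sigma_{a_t}\ge1$. For $i<j$, both $\sigma_{a_i}\sigma_{a_j}$ and $\sigma_{a_i}\sigma_{b_j}$ are at least $1$. So these pairs are not edges of $R$.

Conversely, given an ordered matching, let $\sigma_{a_i}=1/\sigma_{b_i}=t^{2(t+1-i)}$. Any other edge of $R$ among its nodes has the form $b_ib_j$ or $b_ia_j$ with $i<j$. There are fewer than $t^2$ of them, and each has scaled weight at most $1/t^2$.
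\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
\emph{Part 1.} Try every set $I$ of pairs of positive weight, and consider the components of $(V,F\cup I)$. Return the cheapest of these clusterings that is valid. When $I$ is the set of pairs of positive weight that an optimal clustering keeps together, the components refine that clustering, are valid, and have the same cost.

\emph{Part 2.} Call an ordered matching \emph{homogeneous} if the adjacency of $b_ib_j$ is the same for all $i<j$, and so is the adjacency of $b_ia_j$. The four possibilities induce exactly the four families in the statement. These graphs are explicit, so Lemma~\ref{lem:ordered} and Theorem~\ref{thm:hard} apply.

\emph{Part 3.} By Ramsey's theorem, every sufficiently large ordered matching contains a homogeneous one of any prescribed size. So a hereditary class with unbounded $\nu$ contains one of the four families entirely. In the remaining case $\nu$ is therefore bounded, and Theorem~\ref{thm:four} applies.

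For the lower bound, note that a graph of bounded degree with many edges has a large induced matching. So the degrees in $\mathcal G$ are unbounded, and by Ramsey's theorem $\mathcal G$ contains all stars or all cliques. Given a Vertex Cover instance on $N$ vertices, take such a graph with a center $c$ and $N$ further nodes. Let $\omega_c=N^3$, and let all other node weights be $1$. Let $E$ consist of the pairs containing $c$, and let $H$ be the edge set of the Vertex Cover instance.

In a valid clustering, the nodes outside the cluster of $c$ form a vertex cover, and every vertex cover arises in this way. If the cover has size $k$, the cost lies between $kN^3$ and $kN^3+N^2$. Under the UGC, Vertex Cover is NP-hard to approximate within $2-\eps$ for every $\eps>0$~\cite{KR}, and the claim follows.
\end{proof}

\subsection{Weights with Small $\nu$}
\begin{proof}[Proof of Proposition~\ref{prop:easy}]
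In each part, consider a dominant matching of size $t$.

\emph{Part 1.} The $t\times t$ matrix with entries $\sigma_{a_i}\sigma_{b_j}w_{a_ib_j}$ is strictly diagonally dominant, so it has rank $t$. It is a rescaled submatrix of $w$ that avoids the diagonal.

\emph{Part 2.} Take two matching pairs $ab$ and $a'b'$, named so that $w_{aa'}$ is the smallest of the four weights between them. Then $w_{ab}\le2Kw_{a'b}$ and $w_{a'b'}\le2Kw_{ab'}$. So the scaled weights of $a'b$ and $ab'$ have product at least $1/(4K^2)$, and hence sum at least $1/K$. Summing over all choices of two matching pairs gives $\binom t2<K$.

\emph{Part 3.} Let the matching be dominant for $w'$, and keep $s=\lfloor t/\sqrt K\rfloor$ of its pairs, chosen uniformly at random. Any two pairs are both kept with probability at most $1/K$. So for some choice, the other pairs among the kept nodes have scaled $w'$-weight less than $1/K$. This choice is dominant for $w$, and thus $s\le\nu(w)$.
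\end{proof}

\begin{remark}
Both algorithms apply Lemma~\ref{lem:sample} only to edges of $G$. Their guarantees therefore hold whenever $\nu$ bounds the dominant matchings that consist of edges. This covers the full model of~\cite{JKMM}, in which edges weigh between $\gamma$ and $1$ and non-edges weigh at least $\gamma$. There, for two matching edges $ab$ and $a'b'$, the scaled weights of $aa'$ and $bb'$ have product at least $\gamma^2$. Hence $t(t-1)\gamma<1$.
\end{remark}

\section{Hardness of Finding the Best PIVOT Order}
\begin{proof}[Proof of Theorem~\ref{thm:pivot}]
Given a 3-SAT formula, create a node for every literal and every clause, and let $g$ be the number of these nodes. Join each literal to its negation and to the clauses containing it. Add a set $B$ of $2N$ nodes that induces a complete graph minus a perfect matching; this is the lower-bound graph of~\cite{FKKT}. Finally, add a node $z$ adjacent to all of $B$ and to all clauses.

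Suppose that the formula is satisfiable. Pivoting on the true literals clusters all literals and clauses. Pivoting on $z$ then creates the cluster $B\cup\{z\}$. The total cost is at most $N+(g+1)^2$.

Suppose that the formula is unsatisfiable, and take any pivot order. Consider its first pivot in $B\cup\{z\}$. At that moment all of $B$ is unclustered.

\emph{Case 1: the pivot is in $B$.} Its cluster contains all nodes of $B$ but one. This cuts $2N-2$ edges within $B$ and joins $N-1$ non-edges, so the cost is at least $3N-3$.

\emph{Case 2: the pivot is $z$.} No clause has been a pivot, since it would have taken $z$. So the earlier pivots are literals, and no two of them are complementary. Some clause contains none of them and is still unclustered. It joins the cluster containing $B$, so the cost is at least $2N+N$.

The ratio $(3N-3)/(N+(g+1)^2)$ exceeds $3-\eps$ for some $N=O(g^2/\eps)$.
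\end{proof}

\end{document}
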